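# The Effect of the Frequency of Sex on the Speed of Evolution with Infinitely Many Loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to Fisher and Muller, sex speeds up evolution because it lets many beneficial mutations spread at the same time. We measure this effect when the number of loci is unlimited. We consider a Wright–Fisher population of size $N$ in which each child acquires, with probability $\mu$, a new mutation with selective advantage $s$. Once every $1/r$ generations the population reproduces sexually, with free recombination. Under mild conditions on $\mu$ and $s$, we prove that the long-run rate of increase of the logarithm of fitness is $\min\{N\mu s^2,\max\{r^2,s^2\}\}$, up to a power of $\ln N$. This holds for every frequency of sex, from no sex to obligate sex. When $r^2$ exceeds $N\mu s^2$ by a large enough power of $\ln N$, the speed is asymptotic to $2N\mu s^2$. The result establishes, for periodic sex, the $r^2$ law predicted by Neher, Shraiman and Fisher, and shows that sex can speed up evolution by a power of $N$.

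## 1 Introduction

In an asexual population, beneficial mutations that arise in different lineages compete, and most are lost. Fisher [6] and Muller [9] proposed that sex is useful because it removes this competition. With two loci, at most two mutations can be combined. Most of the advantage should therefore appear only when mutations keep arriving at many loci. In this paper we determine how large that advantage is, and how much sex is needed to obtain it.

### 1.1 The model

The population consists of $N$ haploid individuals. A genome $g$ is a finite set of mutations, and its fitness is $e^{sX(g)}$, where $X(g)=|g|$. In generation 0 all genomes are empty. Fix $\tau\in\{1,2,\dots\}\cup\{\infty\}$, and call $r=1/\tau$ the *frequency of sex*.

The $N$ individuals of generation $t+1$ are produced independently. Every parent is drawn independently from generation $t$, with probability proportional to fitness.

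- If $\tau$ does not divide $t+1$, the child has one parent and copies its genome.
- If $\tau$ divides $t+1$, the child has two parents. It receives every mutation that both carry. It receives each mutation that exactly one carries with probability $1/2$, independently.

In both cases, with probability $\mu$ the child then acquires a mutation at a new locus. Thus $r=1$ is the usual Wright–Fisher model with unlinked loci, and $r=0$ is the asexual model. Other values describe periodic sex, as in the yeast experiments of [8].

Let $\bar X_t$ be the mean of $X$ in generation $t$. The *speed of evolution* is
$$v(r)=\lim_{t\to\infty}\frac{s\bar X_t}{t}.$$
The limit exists almost surely and is deterministic (see Section 3.1).

### 1.2 Previous works

The many-locus problem has been studied by non-rigorous methods. Neher, Shraiman and Fisher [10] let individuals outcross independently at rate $r\gg s$. Assuming a Gaussian fitness distribution that moves at constant speed, they predicted
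$$v\approx \frac{2r^2\ln(N\mu)}{\ln^2(r/s)}$$
until $v$ reaches order $N\mu s^2$. Weissman and Barton [16], building on Robertson [13], argued that unlinked loci reduce the fixation probability by the factor $e^{-4v}$ when $r=1$. From their work we take the idea that an individual's long-term contribution is proportional to the square of its fitness. Linear chromosomes are treated in [16, 17], and two recombining blocks in [11, 12].

Rigorous results on the speed with an unlimited supply of mutations concern asexual populations. These include Yu, Etheridge and Cuthbertson [18], Durrett and Mayberry [5], Kelly [7] and Schweinsberg [14], who confirmed predictions of Desai and Fisher [4]. In those models the speed is $s^2$ up to logarithmic factors.

With recombination, Cuthbertson, Etheridge and Yu [3] and Bossert and Pfaffelhuber [1] studied two competing sweeps. Udomchatpitak [15], whose paper is our starting point, found the fixation time in a two-locus Moran model with recurrent mutation. Under the assumptions of [15], recombination shortens this time by at most one third. Courau, Lambert and Schertzer [2] proved a mean-field limit for a polygenic trait, assuming recombination strong enough to make correlations between loci negligible. We know of no earlier rigorous determination of the long-run speed with infinitely many recombining loci.

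### 1.3 Conditions on the parameters

The parameters $\mu$, $s$ and $\tau$ may depend on $N$. We fix $\varepsilon>0$ and assume
$$\frac1N\le\mu\le s\le\frac12,\qquad Ns\ge N^{\varepsilon}.\tag{1}$$
There is no condition on $\tau$.

### 1.4 Main theorem

**Theorem 1.** *Define*
$$v^*(r)=\min\{N\mu s^2,\ \max\{r^2,s^2\}\}.$$
*There are constants $C$ and $N_0$, depending only on $\varepsilon$, such that the following statements hold for $N\ge N_0$, for all $\mu,s$ satisfying (1), and for all $\tau$.*

1. *We have $(\ln N)^{-C}v^*(r)\le v(r)\le(\ln N)^Cv^*(r)$.*
2. *If $r^2\ge(\ln N)^CN\mu s^2$, then $\displaystyle\Big|\frac{v(r)}{2N\mu s^2}-1\Big|\le\frac1{\ln N}$.*

Up to logarithmic factors, there are three regimes.

| Frequency of sex | Speed | Speed-up $v(r)/v(0)$ |
|---|---|---|
| $r\le s$ | $s^2$ | $1$ |
| $s\le r\le s\sqrt{N\mu}$ | $r^2$ | $(r/s)^2$ |
| $r\ge s\sqrt{N\mu}$ | $N\mu s^2$ | $N\mu$ |

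In the middle regime, the frequency of sex alone sets the speed. Under the condition in part 2, a mutation fixes with probability about $2s$, as it would with no other mutations present.

For example, let $\mu=N^{-a}$, $r\sim N^{-b}$ and $s=N^{-c}$, with $b\ge0$, $0<c<1$ and $c\le a\le1$. Then
$$\frac{v(r)}{v(0)}=N^{\min\{1-a,\ 2(c-b)_+\}+o(1)}.$$

The theorem does not identify the logarithmic factors in the first two regimes, and we have not optimized $C$. The proof uses the fact that sex occurs in designated generations, so it does not cover the independent outcrossing of [10].

## 2 Overview of the proof

We write $v=v(r)$ and
$$L=\ln N,\qquad S=s\tau,\qquad \tau_0=\min\{\tau,\lceil1/s\rceil\},\qquad S_0=s\tau_0.$$
*Cycle $n$* consists of the generations $n\tau,\dots,t_n$, where $t_n=(n+1)\tau-1$. The individuals of generation $n\tau$ are its *founders*. Let $d(g,g')=|g\triangle g'|$, and let $D_t$ be the diameter of generation $t$ in this metric. We write $\pi$ for the stationary law at the start of a cycle.

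Here is the reason for the $r^2$ law. If two parents are at distance $D$, the value of $X$ for their child fluctuates by about $\sqrt D$. Over the next cycle this changes the number of its descendants by a factor $e^{\pm S\sqrt D}$. If $D\gg S^{-2}$, a single founder often takes over, and the diversity is lost. If $D\ll S^{-2}$, mutations spread almost independently, and the diversity grows when they are plentiful. So $D$ should be near $S^{-2}$. The gain in $X$ is then about $1/S$ per cycle, which gives $v\approx s/(\tau S)=r^2$.

The first half of this argument gives the upper bound.

**Proposition 2.** *We have $v\le L^{17}(r^2+s^2)$. If $\tau<\infty$, then $\mathbb E_\pi D_0\le L^{31}(S_0^{-2}+S)$.*

The second half takes more work, because we cannot assume linkage equilibrium or a Gaussian fitness distribution. We show that a slowly adapting population enters a state that we call regular, in which each mutation fixes with probability about $2s$.

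**Proposition 3.** *For every $A_0>0$ there is a $B_0>0$ such that if $N\mu S^2\ge L^{-A_0}$ and $S\le L^{-B_0}$, then $v\ge L^{-B_0}r^2$.*

When mutations are scarcer, we show that the population is regular at almost all times.

**Proposition 4.** *There is an $A_0>0$ such that if $N\mu S^2\le L^{-A_0}$, then $v=(1+O(L^{-2}))\,2N\mu s^2$.*

The last proposition covers rare sex.

**Proposition 5.** *For every $B>0$, if $S\ge L^{-B}$, then $v\ge L^{-4B-7}s^2$.*

All statements are for sufficiently large $N$. Section 3 contains general estimates, and Section 4 proves Proposition 2. Sections 5 and 6 study regular populations. Propositions 3, 4 and 5 are proved in Sections 7, 8 and 9, and Theorem 1 at the end of Section 9.

## 3 General estimates

### 3.1 Notation and stationarity

The letters $c,C$ denote positive constants that may change from line to line. We let $\omega$ be a fixed power of $L$ with $\omega\ge L^2$. Unless we say otherwise, $\omega=L^2$. A statement holds *with overwhelming probability* (w.o.p.) if, given the past, it fails with probability at most $N^Ce^{-\omega}$. Such failures are negligible in expectations of quantities bounded by a power of $N$.

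Let $U_t$ be the uniform distribution on generation $t$, and let $w_t=U_t(e^{sX})$. The law of a parent is $M_t=e^{sX}U_t/w_t$. Let $R_t(f)$ be the maximum minus the minimum of $f$ in generation $t$, and let $R_t=R_t(X)$.

From any state, the next generation is monomorphic with probability at least $N^{-2N}(1-\mu)^N$. Delete the fixed mutations, forget the labels of the others, and observe the process at multiples of $\tau$ (or at all times, if $\tau=\infty$). This chain regenerates at times with geometric tails, so it has a unique stationary law $\pi$. At most $N$ mutations appear per generation, so the number of segregating mutations has finite moments.

By the renewal–reward theorem, $v$ exists, and
$$v=\frac s\tau\,\mathbb E_\pi[\bar X_\tau-\bar X_0]\qquad\text{for }\tau<\infty.$$
Replacing $\bar X_t$ by the maximum of $X$ gives the same speed. Also, $v/s$ is the mean number per generation of new mutations that eventually fix.

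### 3.2 Mutation and recombination

A *block* is a stretch $t',\dots,t'+m$ of generations within one cycle, with $m\le\tau_0$. A *clone* is the set of descendants of one individual of generation $t'$. Let $J$ count the mutations acquired since $t'$.

We generate a child by first choosing its clone, by comparing an independent uniform variable with the $M_t$-masses of the clones. We then choose its parent within the clone, and its mutation. Let $\mathcal U$ be the family of these uniform variables.

**Lemma 6.** *Given generation $t'$ and $\mathcal U$, the average of $e^J-1$ over a given clone in generation $t'+m$ has expectation at most $C\mu\tau_0$. (An empty average is 0.) In particular, w.o.p. $J\le\omega$ throughout the block.*

*Proof.* Let $A_t(\theta)$ be the average of $e^{\theta J}$ over the clone, or 1 if the clone is extinct. For $\theta\ge0$, the conditional expectation of $A_{t+1}(\theta)$ is at most
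$$e^{\mu(e^\theta-1)}\frac{A_t(\theta+s)}{A_t(s)}\le e^{\mu(e^\theta-1)}A_t(\theta+s).$$
Iterate, using $\mu\tau_0\le S_0\le3/2$. The last claim follows from Markov's inequality. ∎

Let $J^*$ be the largest number of mutations acquired along a line of descent within a cycle. Lemma 6 gives
$$\mathbb EJ^*\le CL^2(1+S).\tag{2}$$

We call $f$ *additive* if $f(g)=a_0+\sum_{i\in g}a_i$, where $|a_i|\le1$ for every mutation $i$, and all future mutations have the same coefficient. Examples are $X$ and $d(g^*,\cdot)$.

Consider a sexual generation whose parents have diameter at most $D$. Let $g$ and $g'$ be distinct children, with parents $g_1,g_2$ and $g_1',g_2'$. Let $f$ be an additive function chosen beforehand. By Hoeffding's inequality, w.o.p.
$$\Big|f(g)-\frac{f(g_1)+f(g_2)}2\Big|\le\sqrt{\omega D}+1,\qquad d(g,g')\le\frac14\sum_{i,j}d(g_i,g_j')+\sqrt{\omega D}+2.\tag{3}$$
If $S\le1$, a cycle is a single block. Then w.o.p., during the $\tau$ generations after $t$,
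$$\max f\text{ increases by at most }\sqrt{\omega D_t}+C\omega,\qquad\sqrt D\text{ increases by at most }\omega.\tag{4}$$

### 3.3 Groups of small size

For $2\le K\le N$, let $u(x)=K+x\ln x$ and $\phi=1/u$. The function $\phi$ is nonincreasing on the nonnegative integers and on $[1/2,N]$.

**Lemma 7.** *Let $x'\in[0,N]$ be random, with mean $\bar x\ge1/4$ and variance at most $2\bar x$. Let $\iota=1$ if the variance is at least $\bar x/8$ and $\mathbb E(x'-\bar x)^4\le C\bar x^2$, and let $\iota=0$ otherwise. Then*
$$\mathbb E\phi(x')\le\phi(\bar x)\Big(1+\frac{CL^2\bar x/K-c\iota}{u(\bar x)}\Big).$$

*Proof.* With $u=u(\bar x)$ and $u'=u(x')$, we have
$$\frac1{u'}=\frac1u-\frac{u'-u}{u^2}+\frac{(u'-u)^2}{u^2u'}.\tag{5}$$
For the last term, use $u'\ge K/2$ and $|u'-u|\le CL|\xi|$, where $\xi=x'-\bar x$. For the middle term, Taylor's formula and the Cauchy–Schwarz inequality give
$$\mathbb Eu'-u\ge\mathbb E\frac{\xi^2}{2(\bar x+|\xi|)}\ge\frac{(\mathbb E\xi^2)^2}{2\,\mathbb E[\xi^2(\bar x+|\xi|)]}\ge c\iota.\qquad∎$$

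Let $\Delta=L^{10}/S_0$.

**Lemma 8.** *The following statements hold w.o.p., with $\omega=L^2$.*

1. *In the last generation $t$ of a block of at least $\tau_0/2$ generations, $M_t(X\le\max X-\Delta)\le e^{-L^2}$.*
2. *Given $y$ and $1\le k\le N/L^3$, the number of individuals with $X>y$ does not stay in $[1,k]$ throughout a given stretch of $L^6k$ asexual generations.*

*Proof.* If $\tau_0\le L^7$, then $s\Delta\ge L^3$ and part 1 is immediate. Otherwise, let $\alpha=\min\{1,s\Delta/2\}$ and $K=L^3/\alpha$. Fix $y$. Let $x$ and $b$ be the sizes of the groups $\{X\ge y+\Delta/2\}$ and $\{X\le y\}$, and let $p$ and $q$ be their masses under $M_t$.

We have $p\ge x/N$ and $q\le b/N$. Moreover, either $q\le e^{-\alpha/2}b/N$ or $p\ge e^{\alpha/2}x/N$. Mutation can only enlarge the first group and shrink the second. So the sizes in the next generation satisfy
$$\mathbb E[b'\phi(x')]\le Nq\,\mathbb E\phi(\mathrm{Bin}(N-1,p)).$$

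Suppose $x\ge1$. In the first case, lower $p$ to $x/N$. Lemma 7 bounds the right side by $b\phi(x)e^{-\alpha/2}(1+CL^2/K)$. In the second case, lower the binomial mean to $\bar x=(1+\alpha/4)x$. Since $u(\bar x)\ge u(x)+\alpha x/4$, Lemma 7 gives the bound
$$b\phi(x)\Big(1-c\,\frac{\alpha x+1_{\{x\le N/2\}}}{K+2xL}\Big).$$
In both cases, $\mathbb E[b'\phi(x')]\le(1-c/K)\,b\phi(x)$.

Hence the probability that $x\ge1$ throughout the block and $b\ge1$ at its end is at most $N^Ce^{-cL^4}$. Apply this with $y=X(g)-\Delta/2$, for each $g$ in the first generation of the block. Taking $g$ to be the ancestor of a fittest individual at time $t$, and using Lemma 6, proves part 1.

For part 2, take $K=L^3k$. If the group has size $x\in[1,k]$, its next size dominates $\mathrm{Bin}(N,x/N)$. Lemma 7 gives $\mathbb E\phi(x')\le(1-c/K)\phi(x)$, and we iterate. ∎

### 3.4 Consequences of a small gain

Start from any state. Suppose that $T\ge\tau_0$, and that $[0,T)$ is a union of cycles or lies within one cycle. Define
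$$G=\mathbb E[\bar X_T-\bar X_0],\qquad\gamma_t=M_t(X)-\bar X_t,\qquad\Xi=\min\{1,S_0|X-\bar X_0|\},$$
$$\beta=\sqrt{sTG}+S_0\Big(G+\frac1{Ns}\Big).$$
Recombination preserves means, so $G=\mu T+\sum_{t<T}\mathbb E\gamma_t$.

**Lemma 9.** *The following statements hold.*

1. *$0\le\ln w_t-s\bar X_t\le s\gamma_t$, and $\sum_{t<T}\mathbb E\|M_t-U_t\|_{TV}\le\sqrt{sTG}$.*
2. *$S_0\,\mathbb E\max_{t<T}|\bar X_t-\bar X_0|\le C\beta$.*
3. *$\mathbb EU_t(\Xi)+\mathbb EM_t(\Xi)\le C\beta$ for all $t<T$.*

*Proof.* Let $y=s(X-\bar X_t)$. By Jensen's inequality, $\ln w_t-s\bar X_t=\ln U_t(e^y)\ge0$. The relative entropy of $M_t$ with respect to $U_t$ is $s\gamma_t-\ln U_t(e^y)\ge0$. Part 1 follows from the inequalities of Pinsker and Cauchy–Schwarz.

Let $H(y)=\min\{y^2,|y|\}$. We claim that
$$U_t(H(y))\le C\ln U_t(e^y)\le Cs\gamma_t.\tag{6}$$
If $U_t(e^y)\le e$, this follows from $H(y)\le C(e^y-1-y)$. Otherwise, use $U_t(|y|)=2U_t(y_+)\le2\ln(1+U_t(e^y))$.

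Let $y_k$ be the value of $sX$ for the $k$th child in generation $t+1$, minus its conditional mean. The function $H$ is comparable to a convex function, and $H(a-b)\le CH(a)+CH(b)$. So (6) gives
$$\mathbb EH(y_1)\le C\,\mathbb EH(y_1-y_2)\le Cs\,\mathbb E\gamma_{t+1}.$$
The martingale part of $s\bar X_t$ has increments $N^{-1}\sum_ky_k$. Split $y_k$ according to whether $|y_k|\le1$, and center both pieces. Apply Doob's inequality to the small pieces and the triangle inequality to the large ones. The expected maximum of the absolute value of the martingale is then at most $C\sqrt{sG/N}+CsG$. This proves part 2.

The part of each cycle that lies in $[0,T)$ contains a $t$ with $\mathbb E\gamma_t\le G/\tau_0$. Since $\min\{1,\tau_0|y|\}^2\le\tau_0^2H(y)$, (6) and part 2 give $\mathbb EU_t(\Xi)\le C\beta$ for this $t$. In an asexual step, $\mathbb EU_t(\Xi)$ changes by at most $\mathbb E\|M_t-U_t\|_{TV}+\mu S_0$. So part 3 follows from part 1. ∎

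## 4 Loss of diversity and the proof of Proposition 2

Let $D_*=L^{30}(S_0^{-2}+S)$.

**Lemma 10.** *If $\tau<\infty$ and $D_0=D\ge D_*$, then $\mathbb P(D_{2\tau}\le D/2)\ge cL^{-3}$.*

*Proof.* Define
$$\kappa=\lceil\sqrt D/L^2\rceil,\qquad k=\Big\lceil\frac1{4sL\sqrt D}\Big\rceil.$$
Then $\kappa\ge L^3\Delta$ and $k-1\le\tau_0/L^{16}$. By (2), in each cycle $\mathbb P(J^*>D/100)\le CL^{-28}$.

With probability at least $1/2$, we have $D_{t_0}\le2D$, and the conclusion of Lemma 8(1) holds at $t_0$. Condition on such a generation, and let $x$ be its largest value of $X$. Condition also on the event, of probability $1-o(1)$, that all parents chosen from it have $X>x-\Delta$. The founders of cycle 1 are still independent and identically distributed. Let $M$ be the conditioned law of a parent.

By (3) and Lemma 6, w.o.p. $R_t\le4L\sqrt D$ during the first $\tau_0$ generations of cycle 1. If $k\ge2$, this gives $sR_t\le2/k$.

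*Step 1: two sets of founders.* There are two cases.

In case I, there is a genome $g^*$ with $M(d(g^*,\cdot)>D/10)\le k/N$. Let $\mathcal B$ be the set of founders with a parent at distance more than $D/10$ from $g^*$.

In case II, there is no such genome. Then two parents are more than $D/10$ apart with probability at least $k/N$. Let $T(y)$ be the probability that a founder has $X\ge y$. If its parents are at distance $d$, its value of $X$ before mutation is their average plus $\xi=\mathrm{Bin}(d,1/2)-d/2$. Since $\mathbb P(\xi\ge\sqrt d/2)\ge c$, we have $T(x+\sqrt D/10)\ge c_0k/N$ for a constant $c_0>0$. We claim that
$$T(y)\le CT(y+\kappa)+N^{-2}\qquad\text{for }y\ge x+\sqrt D/20.\tag{7}$$

Given the parents and the mutation, the event $X\ge y$ has the form $\xi\ge j_0$, with $j_0\ge\sqrt D/30$. The values $\xi>\sqrt{dL}$ contribute at most $N^{-2}$. If there are other values, then $d\ge cD/L$. For $j_0\le j\le\sqrt{dL}$, the ratio of binomial coefficients then gives
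$$\frac{\mathbb P(\xi=j+\kappa)}{\mathbb P(\xi=j)}\ge\exp(-C\kappa\sqrt{L/d})\ge c.$$
This proves (7).

Let $y$ be the largest integer with $T(y)\ge c_0k/N$. Let $\mathcal A$ and $\mathcal B$ be the sets of founders with $X\ge y$ and $X\ge y-\kappa$, respectively. Using (7) twice, we get $T(y-\kappa)\le Ck/N$.

Thus, in both cases, a founder lies in $\mathcal B$ with probability $q_{\mathcal B}\le Ck/N$. In case II, it lies in $\mathcal A$ with probability $q_{\mathcal A}\ge ck/N$.

*Step 2: drift.* Let $n_j$ be the number of descendants of $\mathcal B$ in generation $\tau+j$, and let $n_{ij}$ be the number of descendants of founder $i$. We show that each of the following events has probability at least $c$.

- In case I, $n_{k-1}=0$.
- In case II, $n_{k-1}=n_{i,k-1}\ge ck$ for some $i\in\mathcal A$.

Stop at $j=k-1$, or earlier if $n_j>\sqrt{kN}$ or $sR_{\tau+j}>2/k$. Before stopping, each individual has between $\rho^{-1}$ and $\rho$ children on average, where $\rho=e^{2/k}$. So the stopped value of $n_j$ has second moment at most $Ck^2$, and early stopping has probability $o(1)$.

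Define $b_{k-1}=1$ and
$$1-b_j=\exp\big(-\rho b_{j+1}(1+b_{j+1}/10)\big).$$
The inequality $1/(1-e^{-a})\ge1/a+1/2$ gives $1/b_j\ge1/(\rho b_{j+1})+2/5$. Hence $b_0\le C/k$.

If $n\le\sqrt{kN}$ and $p\le\rho n/N$, then $(1-pb_{j+1})^N\ge(1-b_j)^n$. Let
$$F_j=\sum_{i\in\mathcal A}n_{ij}(1-b_j)^{n_j-n_{ij}},$$
with $0^0=1$. By the multinomial generating function, the stopped processes $(1-b_j)^{n_j}$ and $\rho^jF_j$ are submartingales. Their initial means are
$$(1-q_{\mathcal B}b_0)^N\ge c\qquad\text{and}\qquad Nq_{\mathcal A}(1-q_{\mathcal B}b_0)^{N-1}\ge ck.$$
The claim in case I follows. In case II, $F_j\le n_j$, so by the Paley–Zygmund inequality the stopped value of $F_j$ is at least $ck$ with probability at least $c$. Since $b_{k-1}=1$, this gives the claim.

*Step 3: takeover.* In case I, w.o.p. every founder outside $\mathcal B$ is within $D/9$ of $g^*$, by (3). If $\mathcal B$ dies out and $J^*\le D/100$, then (3) gives $D_{2\tau}\le D/2$ w.o.p.

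In case II, the surviving clone from $\mathcal A$ leads all other individuals by at least $\kappa/2$. By Lemma 6, w.o.p. this lead lasts until generation $\tau+\tau_0-1$. Let $\alpha=s\kappa/2$. If the clone has size $n=fN$, then
$$\mathbb Ee^{-\alpha n'}\le(1-f+fe^\alpha)^{-N}\le e^{-\alpha n}.$$
This is the classical exponential supermartingale for the Wright–Fisher model. Since $\alpha k\ge cL^{-3}$, the clone survives to generation $\tau+\tau_0-1$ with probability at least $cL^{-3}$. By Lemma 8(1), w.o.p. no other clone has children after that. Then $D_{2\tau}\le4J^*+2$, which is at most $D/2$ outside an event of probability $CL^{-28}$. ∎

*Proof of Proposition 2.* If $\tau=\infty$, Lemma 6 gives $v\le CsL^2/\tau_0\le CL^2s^2$.

Let $\tau<\infty$. By (2) and Hoeffding's inequality,
$$\mathbb E[(D_{2\tau}-D_0)_+\mid D_0]\le CL\sqrt{D_0}+CL^2(1+S).$$
The same bound holds for the increase of $\max X$ over one cycle. Stationarity and Lemma 10 give
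$$0\le CL\sqrt{\mathbb E_\pi D_0}+CL^2(1+S)-cL^{-3}(\mathbb E_\pi D_0-D_*).$$
Thus $\mathbb E_\pi D_0\le CD_*$, and
$$v\le C\frac s\tau\big(L\sqrt{D_*}+L^2(1+S)\big)\le CL^{16}\frac s\tau\Big(\frac1S+S\Big)=CL^{16}(r^2+s^2).\qquad∎$$

## 5 Regular populations

In Sections 5 and 6, $\omega\ge L^2$ is any fixed power of $L$, and we assume $S\le\omega^{-100}$. We set
$$\ell=\lceil\omega^3\rceil,\qquad\delta=\omega^{-5},\qquad D_c=\delta^4/S^2.$$

### 5.1 Ranges of additive functions

In a population of diameter $D$, an additive function can have range $D$. We show that sex reduces the range to about $\sqrt D$, unless selection is strong. Define
$$V_n=e^{SX}\Big/\prod_{t=n\tau}^{t_n}w_t,\qquad\Gamma_n=M_{t_n}(V_n).$$

**Lemma 11.** *Let $\omega^4\le D\le N^3$, and let $f$ be an additive function chosen by time $t_0$. W.o.p., if $D_t\le D$ and $\Gamma_n\le3/2$ in cycles $0,\dots,\ell-1$, then $R_t(f)\le\omega^3\sqrt D$ throughout cycle $\ell$.*

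*Proof.* Let $\tilde M_n=M_{t_n}/V_n$. In generation $t$ of cycle $n$, give an individual the weight
$$\frac1N\prod_{j=n\tau}^{t-1}w_je^{-sX(g_j)},$$
where $g_j$ is its ancestor in generation $j$. The total weight of a founder's clone is a martingale. Since $X$ does not decrease along asexual lines, the $\tilde M_n$-mass of the clone is at most its weight at time $t_n$. So, given the founders, each clone has expected $\tilde M_n$-mass at most $1/N$.

Let $0<\lambda\le1/(\omega\sqrt D)$. Expectations below are restricted to the event that the hypotheses, and the bound $J\le\omega$, have held so far. By the preceding paragraph and Hoeffding's lemma, given generation $t_n$,
$$\mathbb E\tilde M_{n+1}(e^{\pm2\lambda f})\le(1+o(1))M_{t_n}(e^{\pm\lambda f})^2,\qquad\mathbb E\tilde M_{n+1}(1)\le1.\tag{8}$$

Let $\Phi_n=M_{t_n}(e^{\lambda f})M_{t_n}(e^{-\lambda f})$. We use Buzano's inequality
$$2\langle V,a\rangle\langle V,b\rangle\le|V|^2(|a||b|+\langle a,b\rangle).$$
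It is the Cauchy–Schwarz inequality applied to $b$ and the reflection of $a$ in the line through $V$. In $L^2(\tilde M_{n+1})$, with $V=V_{n+1}$ and $a,b=e^{\pm\lambda f}$, it gives
$$\Phi_{n+1}\le\frac{\Gamma_{n+1}}2\Big(\sqrt{\tilde M_{n+1}(e^{2\lambda f})\tilde M_{n+1}(e^{-2\lambda f})}+\tilde M_{n+1}(1)\Big).$$
By (8), $\mathbb E\Phi_{n+1}\le0.8\,\mathbb E\Phi_n+1$.

Suppose that $R_{t_n}(f)\le R$, where $R\ge\omega^3\sqrt D$, and take $\lambda=\omega^2/R$. Then $\Phi_n\le e^{\omega^2}$, so $\mathbb E\Phi_m\le6$ for $m=n+\lceil5\omega^2\rceil$. By Markov's inequality, w.o.p. the values of $f$ at any two parents chosen at time $t_m$ differ by at most $\omega/\lambda=R/\omega$. By (3) and Lemma 6, the range is then at most $R/2$ throughout cycle $m+1$.

The range is initially at most $D$, so $CL$ halvings suffice. They take fewer than $\ell$ cycles, and we start them so that they finish in cycle $\ell$. ∎

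### 5.2 Weighted frequencies

For $t=n\tau+j$ with $0\le j<\tau$, let $\theta_t=2S-sj$. Let $P_t$ be the probability measure proportional to $e^{\theta_tX}U_t$. For $\tau=1$, these weights are the squared fitnesses of [13, 16].

Let $Q_t$ be the law of a child in generation $t+1$, given generation $t$, tilted by $e^{\theta_{t+1}X}$. It has a simple description.

- In an asexual step, $\theta_{t+1}+s=\theta_t$, so the parent has law $P_t$.
- In a sexual step, $\theta_t=S+s$ and $\theta_{t+1}=2S$. So the law of the parents is proportional to $P_t(g_1)P_t(g_2)(\cosh S)^{d(g_1,g_2)}$. A mutation carried by one parent is inherited with probability $(1+\tanh S)/2$.

In both cases a new mutation occurs independently, with probability at most $2\mu$.

Call generation $t$ *calm* if $R_t\le\delta/S$ and $D_t\le D_c$. Define
$$\rho_n(g)=P_{t_n}(d(g,\cdot)),\qquad I_n=D_{t_n}-\min_{g\in\mathcal G_n}\rho_n(g),$$
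where $\mathcal G_n$ is generation $t_n$. Call generation $t$ *regular* if it is calm and, when $t=t_n$, also $I_n\le\delta/S$.

After a calm generation, we condition each child on its value of $X$ before mutation being within $\sqrt{\omega D_c}$ of the parental average. W.o.p. this does not change the process. It changes $Q_t$ by $O(e^{-\omega})$ in total variation, which is absorbed in all the error terms below.

Let $h(x)=x(1-x/N)$.

**Lemma 12.** *Let $Y$ be a function of the genome with values in $[0,y]$, which treats alike all mutations born in the same future generation.*

1. *Suppose generation $t$ is calm. Let $x=NQ_t(Y)$ and $\xi=NP_{t+1}(Y)-x$. Given generation $t$,*
$$\ln\mathbb Ee^{a\xi}\le C(a^2y+|a|/N)x\qquad\text{for }|a|\le1/y.$$
*If $Y$ is an indicator and $h=h(x)\ge1/8$, then $|\mathbb E\xi|\le Ch/N$, $\mathbb E\xi^2=(1+O(\delta))h$ and $\mathbb E\xi^4\le Ch^2$.*

2. *Let $x_t=NP_t(Y)$. Suppose that before a stopping time $\zeta$, the generations are calm and $|NQ_t(Y)-x_t|\le\alpha_tx_t+m_t$, with deterministic $\alpha_t,m_t\ge0$. Suppose that $\sum_{t<T}\alpha_t\le\eta$ and $T/N\le\eta\le1/L$. Then w.o.p., for all $t\le T\wedge\zeta$,*
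$$|x_t-x_0|\le C\Big(\eta x_0+\sum_{j<T}m_j+\frac{\omega Ty}\eta\Big).$$
*The upper bound on $x_t$ needs only the upper bound on $NQ_t(Y)$.*

*Proof.* Let $W$ be the density of $Q_t$ with respect to the law of a child. By calmness, $W=1+O(\delta)$. Let $\bar W$ be its average over the children, and let $Z_k=W_k(Y_k-Q_t(Y))$. Then $\xi=\sum_kZ_k/\bar W$. The $Z_k$ are independent and centered, with variance $(1+O(\delta))\mathrm{Var}_{Q_t}(Y)$. This gives the second and fourth moments.

Replacing $W_k$ by 1 in $\bar W$ makes the $k$th term centered, and changes it by $O(|Z_k|/N)$. So $|\mathbb E\xi|\le C\,\mathbb E|Z_1|$. Finally,
$$e^{a\xi}\le1+a\xi+2\Big(\cosh\Big(2a\sum_kZ_k\Big)-1\Big),$$
and the hyperbolic cosine has mean at most $e^{Ca^2yx}$. This proves part 1.

For part 2, let $a_0^\pm=a=\eta/(Ty)$ and $a_{t+1}^\pm=a_t^\pm/(1\pm C(\alpha_t+\eta/T))$. These numbers are all $(1+O(\eta))a$. By part 1, the two processes
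$$\exp\Big(\pm a_t^\pm x_t-3a\sum_{j<t}m_j\Big),$$
stopped at $\zeta$, are supermartingales. Each exceeds $e^\omega$ times its initial value with probability at most $e^{-\omega}$. ∎

### 5.3 Calm populations become regular

**Lemma 13.** *Suppose $R_0\le\delta/(2S)$. Outside an event of probability $TN^Ce^{-\omega}$, the following holds up to time $T$. As long as $D_t$ has not exceeded $D_c$, every generation is calm, and every generation after cycle $\omega^4$ is regular.*

*Proof.* Let $\sigma=\omega\sqrt{D_c}$, and note that $\ell\sigma=O(\delta/(\omega S))$. By (4), the first $\ell$ cycles are calm. In a calm cycle, Lemma 6 gives $\Gamma_n\le e^{\delta+S\omega}\le3/2$. Lemma 11 with $f=X$ now shows inductively that all later cycles are calm.

It remains to show that if cycles $0,\dots,\ell$ are calm, then w.o.p.
$$I_\ell\le I_0/2+C\ell\sigma.\tag{9}$$
Indeed, $I_0\le D_c$, so $CL$ applications of (9) give regularity.

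Let $D'=D_{t_0}+C\ell\sigma\le2D_c$. By (3) and (4), w.o.p. $D'$ bounds every distance that appears below. Let $g$ be a member of $\mathcal G_0$ or a founder of cycle $n+1$. We claim that w.o.p.
$$|\rho_{n+1}(g)-\rho_n(g)|\le C\delta(D'-\rho_n(g))+C\sigma.\tag{10}$$

Let $Y=(D'-d(g,\cdot))_+$. Since $S^2D_c\le\delta$, under $Q_{t_n}$ each parent has density $1+O(\delta)$ with respect to $P_{t_n}$. By (3),
$$Q_{t_n}(Y)=(1+O(\delta))P_{t_n}(Y)+O(\sigma).$$
In asexual steps, $|Q_t(Y)-P_t(Y)|\le2\mu$. Lemma 12(2), with $T=\tau$ and $\eta=C\delta$, gives (10), because $\omega\tau D_c/(N\delta)\le\sigma$. When $g$ is a founder, we first condition on $g$. Replacing this one founder by an independent copy changes $NP_{t_n+1}(Y)$ by $O(D')$, which costs only a constant factor in the supermartingales of Lemma 12.

Let $\Theta$ be the maximum of $D'-\rho_n(g)$ over $n\le\ell$ and $g\in\mathcal G_0\cup\mathcal G_n$. Let $\sigma'=\delta\Theta+\sigma$. The function $\rho_n$ is additive. So if the founder of $g\in\mathcal G_{n+1}$ has parents $g_1,g_2$, then (3), (10) and Lemma 6 give
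$$\rho_{n+1}(g)=\tfrac12(\rho_n(g_1)+\rho_n(g_2))+O(\sigma').\tag{11}$$
By (10) and (11), $\Theta\le I_0+C\ell\sigma'$. Since $\ell\delta=o(1)$, it follows that $\Theta\le2I_0+C\ell\sigma$.

For $g\in\mathcal G_\ell$, let $c_g$ be the law of the ancestor in $\mathcal G_0$ obtained by following a random parent in each sexual generation. Write $\approx$ for equality up to $O(\ell\sigma')$. By (11) and (3),
$$\rho_\ell(g)\approx c_g(\rho_0)\approx\rho_0(g).$$
By Lemma 11 applied to $\rho_0$, the range of $\rho_\ell$ on $\mathcal G_\ell$ is therefore $O(\ell\sigma')$.

For $g,g'\in\mathcal G_\ell$, the second bound in (3) shows that $d(g,g')$ is at most $O(\ell\sigma)$ plus
$$\sum_{a,b}c_g(a)c_{g'}(b)d(a,b)\approx\sum_ac_g(a)d(a,g')\approx\sum_ac_g(a)\rho_\ell(a)\approx c_g(\rho_0)\approx\rho_\ell(g).$$
The four steps use, in order, (3), Lemma 11 for the functions $d(a,\cdot)$, (10) and (11). Hence $I_\ell\le C\ell\sigma'$, which gives (9). ∎

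## 6 The fate of mutations in a regular population

Let $p_t$ be the $P_t$-mass of the carriers of a given mutation, and suppose that generation $t$ is regular. In an asexual step, their $Q_t$-mass is $p_t$.

In a sexual step, the parents have density proportional to $(\cosh S)^{d(g_1,g_2)-D_t}$ with respect to $P_t\otimes P_t$. This function lies between $1-S^2(D_t-d(g_1,g_2))$ and 1. By regularity, its average over $g_2$ lies in $[1-\delta S,1]$ for every $g_1$. So a given parent is a carrier with probability $p_t+O(\delta S)p_t(1-p_t)$. Exactly one parent is a carrier with probability $(2+O(\delta))p_t(1-p_t)$. Therefore the carriers have $Q_t$-mass
$$p_t+(1+O(\delta))Sp_t(1-p_t).\tag{12}$$

To spread this increase over the cycle, for $t=n\tau+j$ we define
$$x_t=\frac{Np_te^{sj}}{1-p_t+p_te^{sj}}.$$
Let $s_t=S$ if generation $t+1$ is sexual, and $s_t=s$ otherwise. Over any $T$ generations, $\sum s_t\le2sT+S$. While the mutation segregates, both $x_t$ and $N-x_t$ are at least $1/2$.

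The map from $p_t$ to $x_t/N$ has first derivative $1+O(S)$ and second derivative $O(S)$. Write $x=x_t$, $x'=x_{t+1}$, $h=h(x)$, and $\bar x$ for the conditional mean of $x'$. Then (12) and Lemma 12(1) give
$$\bar x=x+(s+O(\delta s_t))h,\qquad\mathrm{Var}(x')=(1+O(\delta))h,\qquad\mathbb E(x'-\bar x)^4\le Ch^2.\tag{13}$$

Let $\psi(x)=1-e^{-2sx}$ and $T_1=\lceil\omega^3/s\rceil$. Let $T_0$ be a positive multiple of $\tau$ with $sT_0\le1/\omega$. In the next two lemmas, $\zeta$ is the first generation from $t'$ onward that is not regular.

**Lemma 14.** *Consider a mutation present in a regular generation $t'$.*

1. *W.o.p., if $\zeta>t'+T_1$, the mutation is lost or fixed by time $t'+T_1$.*
2. *If it is born at $t'$ and $T\le2T_1$, then $\mathbb E\psi(x_{(t'+T)\wedge\zeta})=(1+O(1/\omega))\,2s$.*
3. *W.o.p., if $\zeta>t'+2T_0$ and it is present at time $t'+T_0$, then $\sum_{t=t'}^{t'+2T_0}Np_t\ge cT_0^2/\omega^{12}$.*

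*Proof.* For part 1, let $K=L^3/s$ and $F(x)=(N-x)\phi(x)$. Since $u(\bar x)\le2NL$,
$$|\mathrm{Cov}(x',\phi(x'))|\le\frac{CLh\,\phi(\bar x)}K\le F(\bar x)\frac{CL^2x}{Ku(\bar x)}.$$
So Lemma 7 gives
$$\mathbb EF(x')\le F(\bar x)\Big(1+\frac{Csx/L-c1_{\{x\le N/2\}}}{u(\bar x)}\Big).$$
The quantity $-h(x)(\ln F)'(x)=x/N+h(x)(1+\ln x)/u(x)$ lies between $cx/u(x)$ and $C$. By (13),
$$\ln F(\bar x)-\ln F(x)\le-\frac{csx}{u(x)}+C\delta s_t.$$
Together these give $\mathbb EF(x')\le F(x)\exp(-cs/L^3+C\delta s_t)$. While the mutation segregates, $N^{-2}\le F\le N$. Iterating over $T_1$ generations proves part 1.

For part 2, first suppose $x\le\omega/s$. Taylor's formula and (13) give
$$\mathbb E\psi(x')-\psi(x)=2se^{-2sx}\big(\bar x-x-s\,\mathbb E(x'-x)^2\big)+O(s^3\mathbb E|x'-x|^3)=O(\delta s_t\,sx).$$
If $x>\omega/s$, then $\mathbb P(x'<x/2)\le Cs^2$, so both $\mathbb E\psi(x')$ and $\psi(x)$ are $1-O(s^2)$. In all cases, $\mathbb E\psi(x')=(1+O(\delta\omega s_t))\psi(x)$. The errors sum to $O(\delta\omega^4)=O(1/\omega)$, and $x_{t'}=1+O(\delta)$.

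For part 3, let $m=T_0/\omega^4$. The claim is trivial if $m\le1$. Otherwise, take $K=L^3m$. For $0<x\le m$, Lemma 7 and (13) give
$$\mathbb E\phi(x')\le\phi(x)\exp\Big(\frac{-c+C\delta s_tmL}K\Big).$$
So w.o.p. the mutation is lost, or $x_t$ exceeds $m$, by time $t'+T_0$. In the second case, apply Lemma 12(2) with $\eta=1/\omega$. W.o.p. $Np_t\ge m/2$ at that time and during the next $\lfloor m/\omega^4\rfloor$ generations. ∎

Let $t'$ be a multiple of $\tau$. A *cohort* consists of the mutations born in $(t',t'+T_0]$. It may also include a set of older mutations, provided their number per individual at time $t'$ has maximum at most $3\omega$ and mean at most $\omega\mu\tau$. Let $Y(g)$ count the mutations of the cohort in $g$, and let
$$Z=\omega^{17}\big(N\mu+(T_0/\tau)^2\big).$$

**Lemma 15.** *W.o.p., for $t'\le t\le(t'+3T_0)\wedge\zeta$, we have $\max Y\le C\omega^2(T_0/\tau)^2$ and $NP_t(Y)\le ZT_0$, provided generation $t'$ is regular. Moreover, if $\zeta>t'+3T_0$, at most $Z$ mutations of the cohort are present at time $t'+2T_0$.*

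*Proof.* Two parents differ in at most $2\max Y$ mutations of the cohort. As in (4), $\sqrt{\max Y}$ increases by at most $\omega$ per cycle. This gives the first bound, and we may truncate $Y$ at that level.

By (12), $Q_t(Y)\le(1+2S)P_t(Y)+2\mu$ in a sexual step. In an asexual step, $Q_t(Y)\le P_t(Y)+2\mu$. Lemma 12(2) with $\eta=6/\omega$ gives
$$NP_t(Y)\le C\omega^4T_0\big(N\mu+(T_0/\tau)^2\big).$$
Sum this over $t'+T_0\le t\le t'+3T_0$. By Lemma 14(3), each mutation present at time $t'+2T_0$ contributes at least $cT_0^2/\omega^{12}$ to the sum. ∎

## 7 Slow adaptation and the proof of Proposition 3

In this section $\omega=L^2$. The next lemma shows that a small expected gain forces the diameter and the fitness range to become small. This is a statement about every individual, including rare outliers.

**Lemma 16.** *For every $A\ge1$ there is a $B\ge200$ with the following property. Suppose that $S\le L^{-B}$, and that the initial state satisfies*
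$$D_0\le L^A/S^2,\qquad\mathbb E[\bar X_{3\ell\tau}-\bar X_0]\le L^{-B}/S.$$
*Then, with probability at least $1-L^{-A}$, we have $D_{2\ell\tau}\le L^{-A}/S^2$ and $R_{2\ell\tau}\le L^{-A}/S$.*

*Proof.* Let $T=3\ell\tau$, $z=S(X-\bar X_0)$ and $\eta=L^{-2A-20}$. By (4), w.o.p. $D_t\le2L^A/S^2$ up to time $T$. In Lemma 9 we have $\beta\le L^{4-B/2}$.

Let $\zeta$ be the first $t$ at which one of the following occurs:

- $|\ln w_t-s\bar X_0|>\eta/\tau$;
- $t$ is the last generation of a cycle, and $M_t(|z|>\eta)>\eta$.

By Lemma 9 and Markov's inequality, $\mathbb P(\zeta<T)\le\eta$ if $B$ is large.

*Step 1: there are few fit individuals.* Fix $y\in[1/10,L+1]$. Let $\nu$ be the first $t$ with
$$NM_t(z>y)\ge L^{-10}(Ne^{-y}+\tau).$$
We claim that
$$\mathbb P(\nu<\zeta\wedge2\ell\tau)\le2L^{12}\eta.\tag{14}$$

Let $y_0=y$ and $y_{j+1}=(y_j-\eta)/2$. Let $k$ be the least $j\ge1$ with $y_j\le1$. Then
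$$k\le\log_2L+2,\qquad y_k>\eta,\qquad\sum_{j=1}^k(y_j-\eta)\ge y-2.$$
Let $t^*$ be the last generation of the $k$th cycle after the one containing $\nu$. For $\nu\le t\le t^*$, let $y(t)=y_j$ if $(\nu,t]$ contains $j$ sexual generations. Let $n_t=NM_t(z>y(t))$.

Before $\zeta$, a child has $z>y(t+1)$ with probability at least $c_tn_t/N$. Here $c_t=1$ in an asexual step. In a sexual step we can take $c_t=1/3$. It is enough that the first parent has $z>y(t)$, the second has $z\ge-\eta$, and the child is at least as fit as their average.

If $t+1<\zeta$, each such child contributes at least $\rho_{t+1}=e^{(y(t+1)-\eta)/\tau}\ge1$ to $n_{t+1}$. Define
$$a_{t^*}=1/N,\qquad a_t=c_t(1-e^{-\rho_{t+1}a_{t+1}}).$$
Then $e^{-a_tn_t}1_{\{\zeta>t\}}$ is a supermartingale. Since $1/a_t\le c_t^{-1}(1+1/(\rho_{t+1}a_{t+1}))$,
$$1/a_\nu\le3^k\big((k+1)\tau+Ne^{2-y}\big)\le L^2(\tau+Ne^{-y}).$$
Thus $a_\nu n_\nu\ge L^{-12}$. On $\{\zeta>t^*\}$, we have $a_{t^*}n_{t^*}\le\eta$. So, given the past at time $\nu$,
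$$\mathbb P(\zeta>t^*)\le\exp(\eta-L^{-12})\le1-L^{-12}/2.$$
Since $t^*<T$ and $\mathbb P(\zeta<T)\le\eta$, this proves (14).

*Step 2: the bound on $\Gamma_n$.* Apply (14) to $y=1/10,1,2,\dots,y^*$, where $y^*=\lceil\ln(N/\tau)\rceil$. With probability $1-O(L^{13}\eta)$, none of these stopping times, nor $\zeta$, occurs before $2\ell\tau$.

On this event, fewer than $2\tau L^{-10}$ individuals have $z>y^*$ at any time. By Lemma 8(2), w.o.p. each cycle contains a generation with no such individuals. By Lemma 6, $z\le y^*+1$ at the end of the cycle. So for $n<2\ell$,
$$\Gamma_n\le e^\eta M_{t_n}(e^z)\le e^\eta\Big(e^{1/10}+L^{-10}\sum_ye^{y+1}\Big(e^{-y}+\frac\tau N\Big)\Big)\le\frac32.$$

*Step 3: the diameter and the range.* A $\mathrm{Bin}(d,1/2)$ variable is at least $\sqrt d/4$ away from any given point with probability at least $c$. Hence
$$\mathbb E\,(M_{t_0}\otimes M_{t_0})\big(\min\{1,S\sqrt d\}\big)\le C\,\mathbb EU_\tau(\Xi)\le C\beta.$$
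Let $g^*\in\mathcal G_0$ minimize $M_{t_0}(d(g^*,\cdot))$, and let $f=d(g^*,\cdot)$. It follows that $S^2\mathbb EM_{t_0}(f)\le CL^A\beta$.

By (4), w.o.p. $f\le3L^A/S^2$ up to time $T$. Also, $\mathbb EU_{t+1}(f)=\mathbb EM_t(f)+\mu$ for $t\ge t_0$. So Lemma 9(1) gives $S^2\mathbb EU_{\ell\tau}(f)\le CL^A\beta$. If $B$ is large, then $U_{\ell\tau}(f)\le\eta/S^2$ with probability at least $1-\eta$.

By Step 2 and Lemma 11, $R_{\ell\tau}(f)\le\omega^3\sqrt{2L^A}/S\le\eta/S^2$. Thus $D_{\ell\tau}\le4\eta/S^2$. By (4), $D_t\le5\eta/S^2$ until time $2\ell\tau$. A second application of Lemma 11, now to $X$, gives $R_{2\ell\tau}\le\omega^3\sqrt{5\eta}/S\le L^{-A}/S$. ∎

*Proof of Proposition 3.* Let $A=A_0+102$, take $B$ from Lemma 16, and let $B_0=A+B+7$. Suppose that $v<L^{-B_0}r^2$, and consider the stationary process.

The expected gain over $3\ell$ cycles is at most $3\ell L^{-B_0}/S$. Conditional expected gains are nonnegative. So by Markov's inequality and Proposition 2, the hypotheses of Lemma 16 fail with probability $O(L^{31-A})$. Therefore
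$$\pi\big(D_0>D_c/4\ \text{ or }\ R_0>\delta/(2S)\big)\le L^{33-A}.\tag{15}$$

Let $T_0=\tau\lfloor1/(\omega S)\rfloor$ and $T=T_0+T_1$. Let $\zeta$ be the first generation from time 0 onward that is not regular. If $D_t>D_c$, then by (4), w.o.p. the diameter exceeded $D_c/4$ at the start of each of the preceding $\lfloor\sqrt{D_c}/(3\omega)\rfloor$ cycles. For $-2\omega^4\tau\le t\le T$, these cycles lie in a fixed set of $O(\omega^3/S)$ cycles. So (15), Markov's inequality and Lemma 13 give
$$\mathbb P(\zeta\le T)\le C\omega^{14}L^{33-A}\le L^{-A_0-40}.$$

Let $\Psi$ be the sum of $\psi(x_{T\wedge\zeta})$ over the mutations born in $(0,T_0]$ and before $\zeta$. By the Cauchy–Schwarz inequality, their expected number is $(1-o(1))N\mu T_0$. So Lemma 14(2) gives $\mathbb E\Psi\ge N\mu/(2\omega)$.

By Lemma 15, w.o.p. $\Psi\le Z\le2\omega^{17}L^{A_0}N\mu$. (When $\zeta\le3T_0$, use $\psi(x_t)\le4sNp_t$.) Hence
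$$\mathbb E[\Psi;\ \zeta>T]\ge\frac{N\mu}{4\omega}.$$
On $\{\zeta>T\}$, w.o.p. all these mutations are lost or fixed by time $T$, so at least $\Psi$ of them fix. Thus
$$v\ge\frac{sN\mu}{5\omega T_0}\ge\frac{N\mu s^2}5\ge\frac{L^{-A_0}r^2}5,$$
which is a contradiction. ∎

## 8 Frequent sex and the proof of Proposition 4

The speed is a limit as $t\to\infty$ with $N$ fixed. We must therefore rule out long visits to states of high diversity, even if such states are very hard to reach.

Take $B$ from Lemma 16 with $A=41$. Define
$$B_1=2B+20,\qquad D^\circ=L^{-B_1}/S^2,\qquad\Omega=L^{B_1+22}.$$
We assume that $N\mu S^2\le\Omega^{-200}$, which defines $A_0$. By (1), $S\le\Omega^{-100}$.

Call a generation of founders *fresh* if the number of non-fixed mutations per individual has maximum at most $3L^2$ and mean at most $L\mu\tau$.

**Lemma 17.** *Starting from a fresh generation, with probability at least $1/2$ we have $D_t\le D^\circ/2$ for all $t\le e^{\Omega/2}$.*

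*Proof.* We use Sections 5 and 6 with $\omega=\Omega$. With probability $1-o(1)$, their conclusions hold simultaneously up to time $e^{\Omega/2}$. Let $\zeta$ be the first generation that is not regular. Divide the mutations into cohorts with $T_0=\tau\lceil\sqrt{N\mu}\rceil$, and put the initial non-fixed mutations in the first cohort.

Let $t<\zeta$. By Lemma 14(1), at most $T_1/T_0+2$ cohorts contain segregating mutations. By Lemma 15, the last three contribute at most $C\Omega^2N\mu$ to any distance. Each of the others has at most $5\Omega^{17}N\mu$ mutations left. Therefore
$$D_t\le C\Omega^{20}\sqrt{N\mu}/S\le\Omega^{-79}/S^2\le D^\circ/2.$$

If $\zeta\le e^{\Omega/2}$, then (4) gives $D_\zeta\le D_c$. By Lemma 13, generation $\zeta$ is calm, and it is regular if it comes after cycle $\Omega^4$. Up to that cycle, (4) gives $I_n\le D_{t_n}\le C\Omega^{10}\le\delta/S$. So generation $\zeta$ is regular in either case, which is a contradiction. ∎

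For the rest of the section, $\omega=L^2$.

**Lemma 18.** *We have $\pi(D_0>D^\circ)\le N^{-17}$.*

*Proof.* Let $\mathcal P_n$ be the set of individuals with $M_{t_n}$-mass at least $N^{-20}$, and let $d_n$ be its diameter. Call cycle $n$ *diverse* if $d_n>D^\circ/2$ and the range of $X$ on $\mathcal P_n$ is at most $\Delta$. The range condition holds w.o.p., by Lemma 8(1). With probability $1-O(N^{-18})$, all parents belong to $\mathcal P_n$. By (3), it suffices to show that a stationary cycle is diverse with probability at most $N^{-20}$.

Suppose that cycle $n$ is diverse. With probability at least $N^{-40}$, the first founder of cycle $n+1$ has parents in $\mathcal P_n$ at distance $d_n$. Let $b=4\Delta+L\sqrt{d_n}$, and note that $b\le d_n/4$. This founder exceeds the parental average by at least $b$ with probability at least
$$c\exp(-Cb^2/d_n)\ge\exp(-CL^{B_1+20}).$$
With conditional probability at least $1/2$, it then leads all other founders by at least $3\Delta-1$.

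Generate cycle $n+1$ as in Lemma 6, listing the clone of this founder first. While $J\le L^2$, the clone is fitter than all other individuals. So its size dominates a neutral Wright–Fisher chain, started from 1 and driven by $\mathcal U$. The event that this chain survives the cycle depends only on $\mathcal U$, and has probability at least $1/N$. Given this event, Lemma 6 shows that with probability at least $1/2$, the final average of $J$ over the clone is at most $C\mu\tau$.

By Lemma 8(1), w.o.p. all parents of the founders of cycle $n+2$ then belong to this clone. Their fitnesses differ by a factor of at most $e^{sL^2}\le2$. By Markov's inequality, these founders are fresh with probability $1-o(1)$.

Now apply Lemma 17, and let $m=\lfloor e^{\Omega/2}/\tau\rfloor$. Given that cycle $n$ is diverse, with probability at least $\exp(-L^{B_1+21})$ none of the cycles $n+2,\dots,n+m+1$ is diverse. The diverse cycles followed by such a gap have density at most $2/m$. So the stationary probability of a diverse cycle is at most $2\exp(L^{B_1+21})/m\le N^{-20}$. ∎

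*Proof of Proposition 4.* Start from any state with $D_0\le D^\circ$. Consider $m=\lceil L^{B+12}\rceil$ consecutive windows of $3\ell$ cycles, beginning at time $\tau$. By Lemma 8(1), (3) and (4), the expected total gain in these windows is at most $2\Delta+Cm\ell\omega\sqrt{D^\circ}$. So some window has expected gain at most $L^{-B}/(10S)$.

By Markov's inequality and Lemma 16, with probability at least $1/2$ we have $R_t\le L^{-41}/S$ at the start of one of the first $L^{B+19}$ cycles.

Now consider the stationary process. By Lemma 18 and (4), with probability $1-O(N^{-14})$ we have $D_t\le D^\circ$ at the start of every cycle, and $D_t\le D_c$ in every generation, up to time $2N^2$. Repeating the preceding attempt $\lceil2L^2\rceil$ times takes fewer than $N$ generations. By Lemma 13, all generations in $[N^2,2N^2]$ are therefore regular with probability $1-O(N^{-14})$.

Let $N^2\le t<N^2+\tau$. By parts 1 and 2 of Lemma 14, the expected number of mutations born at time $t$ that eventually fix is
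$$(1+O(L^{-2}))\,2N\mu s+O(N^{-13}).$$
Since $N\mu s\ge1/N$, the proposition follows. ∎

## 9 Rare sex and the proof of Theorem 1

*Proof of Proposition 5.* If $\tau\ge L^2/s$, consider windows of length $T=\lceil L^2/s\rceil$ within cycles. Otherwise, consider windows made of whole cycles, whose length $T$ is the least multiple of $\tau$ that is at least $L^2/s$. In both cases $L^2\le sT\le2L^2$, and disjoint windows cover at least half of the time. It suffices to show that the expected gain $G$ in a window is at least $cS_0^4/L^4$, from any initial state.

Let $j$ be an integer nearest to $\bar X_0$. Let $n_t$ be the number of individuals with $X>j$, and let $b_t=M_t(X\ne j)$. If $X\neq j$, then $\Xi\ge S_0/2$. So Lemma 9(3) gives $\mathbb Eb_t\le C\beta/S_0$. Let $\vartheta_t=1$ in a sexual step, and $\vartheta_t=s$ otherwise.

Suppose that $b_t\le1/4$. Since $n_t/N\le b_t$, we have $NM_t(X>j)\ge(1-2sb_t)(1+s)n_t$. In an asexual step, a child has $X>j$ with probability at least $M_t(X>j)+\mu(1-b_t)$. In a sexual step, by symmetry of the binomial distribution, this probability is at least
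$$M_t(X>j)(1-b_t)+\mu(1-b_t)^2/2.$$
Since $N\mu\ge1$, in both cases $n_{t+1}$ dominates a binomial variable with mean
$$m=(1-2\vartheta_tb_t)\big((1+s)n_t+1/4\big).$$

Let $K=4/s$ and $q=(sn_t+1/4)/(K+n_t)$, so that $s/16\le q\le s$. By Jensen's inequality and (5), given generation $t$,
$$\mathbb E\ln\frac{K+n_{t+1}}{K+n_t}\ge\ln\frac{K+m}{K+n_t}-\frac m{K(K+m)}\ge\frac{3q}4-4\vartheta_tb_t-\frac{3q}8.$$

If $b_t>1/4$, the left side is at least $-s/4$ in an asexual step, by the same estimate with $m=n_t$. It is at least $-L$ in a sexual step. Thus it is always at least $s/50-5L\vartheta_tb_t$.

Sum over the window, using $\sum_t\vartheta_t\le CL^2/S_0$. This gives
$$L\ge\frac{L^2}{50}-\frac{CL^3\beta}{S_0^2},$$
so $\beta\ge cS_0^2/L$. Since $S_0\ge L^{-B}$ and $\beta\le2L\sqrt G+S_0G+S_0N^{-\varepsilon}$, we obtain $G\ge cS_0^4/L^4$. ∎

*Proof of Theorem 1.* Part 2 is Proposition 4, because $N\mu S^2=N\mu s^2/r^2$.

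For part 1, take $A_0$ from Proposition 4, and then $B_0$ from Proposition 3. If $S\ge L^{-B_0}$, then $r\le L^{B_0}s$, so $s^2\le v^*(r)\le L^{2B_0}s^2$. The result follows from Propositions 2 and 5.

If $S<L^{-B_0}$, then $v^*(r)=r^2\min\{1,N\mu S^2\}$. When $N\mu S^2\le L^{-A_0}$, the result follows from Proposition 4. Otherwise $L^{-A_0}r^2\le v^*(r)\le r^2$, and it follows from Propositions 2 and 3. ∎
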